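\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\uz}{\underline{z}}
\newcommand{\ue}{\underline{e}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{An Explicit, Spinor Construction of an MSR Code with $d=k+1$ and
Sub-Packetization Level $2^{\lfloor k/2\rfloor}$ for Any Number of Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An explicit $((n,k,d),(\alpha,\beta))$ Minimum Storage Regenerating (MSR) code
is constructed for $d=k+1$ and every block length $n\geq k+2$. With
$m=\lfloor k/2\rfloor$, its sub-packetization level is $\alpha=2^m$, regardless
of $n$. Earlier codes require $\alpha=2^{\lceil n/3\rceil}$, or else
$\alpha=\binom{2m}{m}$, which is close to the square of the new value. Every node
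can be repaired from any $d$ others, and the field size is $O(n^3)$. The code is
made up of Reed-Solomon layers, coupled through the spinor module of a Clifford
algebra. Node repair and data collection each amount to interpolation followed
by a single algebraic identity.

A converse is also given. A linear MSR code with $d=k+1$ must have
$\alpha\geq 2^{k/2-o(k)}$ unless each node transmits one and the same symbol in
the repair of $\Omega(k)$ other nodes. Among codes in which no symbol is
transmitted for two different nodes, the construction is optimal to within a
factor of $2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An $((n,k,d),(\alpha,\beta))$ regenerating code \cite{Dim} spreads a file of $B$
symbols from a finite field $\F_Q$ over $n$ nodes, each of which holds $\alpha$
symbols. The number $\alpha$ is called the \emph{sub-packetization} level. The
contents of any $k$ nodes must determine the file, and the contents of a failed
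node must be exactly recoverable from $\beta$ symbols sent by each of any $d$
surviving nodes. The cut-set bound of \cite{Dim} reads
\begin{equation}
B\ \leq\ \sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.
\end{equation}
Codes with $B=k\alpha$ and $\alpha=(d-k+1)\beta$ are known as Minimum Storage
Regenerating (MSR) codes. They are the MDS codes with the least possible repair
download. Our subject is the case $d=k+1$, the smallest repair degree at which
any download can be saved. Here each helper sends half of what it stores.

\subsection{Literature and Our Contribution}

We write $s=d-k+1$. For $d\geq 2k-2$, the product-matrix codes of \cite{PM} have
$\alpha=s$ for every $n$. Outside this range, the known constructions are of two
kinds.

In codes of the first kind, $\alpha$ grows exponentially with $n$. The
coupled-layer code of Sasidharan, Vajha and Kumar \cite{SVK} and the code of Ye
and Barg \cite{YB} have $\alpha=s^{\lceil n/s\rceil}$ for $d=n-1$. The case
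$d<n-1$ is treated in \cite{SVK} under a restriction on the helper set. The same
$\alpha$ is obtained with no such restriction in \cite{RKV,VBK,LWHY}. These are
help-by-transfer codes, meaning that helpers send stored symbols without
computation. If computation is allowed, then following \cite{WTB}, one can reach
$\alpha=2^{\lceil n/3\rceil}$ for $d=k+1$ \cite{WLHY} and
$\alpha=s^{\lceil n/(s+1)\rceil}$ in general \cite{LWHY}.

In codes of the second kind, $\alpha$ is independent of $n$. The cascade codes of
Elyasi and Mohajer \cite{EM} have $\alpha=s^k$. Duursma and Wang \cite{DW} reduce
this to $\binom{sm}{m}$, where $m=\lceil (k-1)/s\rceil$. They verify their
construction for $\alpha\leq 3003$ and conjecture that it always succeeds. Other
recent constructions are based on block Vandermonde matrices \cite{LTS} and on
symmetric algebra \cite{WML}. For $d=k+1$, the least sub-packetization level of
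which we are aware is
\begin{equation}\label{eq:prior}
\min\left\{2^{\lceil n/3\rceil},\ \binom{2m}{m}\right\},\qquad
m=\lfloor k/2\rfloor ,
\end{equation}
where the conjecture of \cite{DW} is granted.

Lower bounds appear in \cite{TWB,GTC,AG,BVK}. For $d=k+1$, the bound of Alrabiah
and Guruswami \cite{AG} is $\alpha\geq(4/3)^{(k-1)/2}$. The construction of codes
with the least possible $\alpha$ for all $(n,k,d)$ is Open Problem~4 of the
survey \cite{Survey}.

For $d=k+1$, the constructions above suggest that freedom from $n$ is expensive.
The coupled-layer code needs about $2^{k/2}$ symbols per node when there are two
parities, whereas codes of the second kind need about $2^k$. We show that this
price need not be paid.

\begin{thm}\label{thm:main}
Let $k\geq4$ and $n\geq k+2$, and let $q\geq n+2$ be a prime power. There is an
explicit linear $(n,k,d=k+1)$ MSR code over $\F_{q^3}$ with
\[
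\alpha=2^{\lfloor k/2\rfloor},\qquad \beta=\alpha/2 .
\]
Each node can be repaired from any $k+1$ other nodes. The function that a helper
applies to its contents depends only on the identity of the failed node.
\end{thm}

Thus any number of parity nodes can be supported with a smaller $\alpha$ than the
coupled-layer code uses for two. At each fixed rate $k/n<2/3$, the improvement
over \eqref{eq:prior} is exponential in $k$. At rates up to $1/3$ the exponent is
halved. Viewed over $\F_q$, the code has field size $O(n)$ and
$\alpha=3\cdot2^{\lfloor k/2\rfloor}$. For $k\leq3$, the value
$2^{\lfloor k/2\rfloor}$ is already attained in \cite{PM}.

To state the converse, consider a linear MSR code with $d=k+1$ and linear repair.
Fix $k+2$ of its nodes, and let each be repaired from the others. When node $f$
is repaired, the symbols sent by node $h$ span a space of linear functionals of
the contents of $h$. The \emph{overlap} of $h$ is the largest number of distinct
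nodes $f$ whose spaces contain a common nonzero functional.

\begin{thm}\label{thm:lower}
Let $k\geq3$. If some node has overlap $\nu$, then
\begin{equation}\label{eq:lower}
\alpha^2\,\sum_{i=0}^{\nu}\binom{k-1}{i}2^{-i}\ \geq\ 2^{k-1}.
\end{equation}
In particular, $\nu=o(k)$ forces $\alpha\geq2^{k/2-o(k)}$. If $\nu=1$, then
$\alpha\geq2^{k/2-1}$. When $q>k(n+1)$, the code of Theorem~\ref{thm:main} can be
chosen so that every node has overlap $1$.
\end{thm}

These results fall short of a solution to the general problem. They concern only
$d=k+1$, they do not improve on $2^{\lceil n/3\rceil}$ at rates above $2/3$, and
the code is not help-by-transfer. We also do not know whether codes of large
overlap can achieve an exponent below $k/2$ for all $n$.

The code is described in Section~\ref{sec:code}. Theorem~\ref{thm:main} is proved
in Sections~\ref{sec:repair} and~\ref{sec:collect}. A coordinate-free version is
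given in Section~\ref{sec:generic}, and Theorem~\ref{thm:lower} is proved in
Section~\ref{sec:lower}.

\section{Description of the MSR Code}\label{sec:code}

\subsection{Code Parameters}

Let $t\geq3$. The basic code has parameters
\[
(n,\ k=2t-1,\ d=2t),\qquad(\alpha=2^{t-1},\ \beta=2^{t-2}),\qquad Q=q^3,
\]
where $n\geq k+2$ is arbitrary and $q\geq n+1$ is a prime power.

Even values of $k$ are reached by shortening. Take the basic code with parameters
$(n+1,k+1,k+2)$, retain the codewords that vanish on one fixed node, and delete
that node. Since its contents are known to be zero, the deleted node can be
counted in every data collection and every repair at no cost. The result is an
$(n,k,k+1)$ MSR code with $\alpha=2^{k/2}$, and it exists for $q\geq n+2$. Up to
the end of Section~\ref{sec:collect}, we may therefore take $k=2t-1$.

Assign distinct nonzero elements $x_1,\ldots,x_n$ of the subfield $\F_q$ to the
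nodes. Fix $\theta\in\F_Q\setminus\F_q$. As $\F_Q$ has degree $3$ over $\F_q$, the
elements $1,\theta,\theta^2$ are linearly independent over $\F_q$. Choose nonzero
$c_2,\ldots,c_{t-1}\in\F_q$ whose sum $\sigma$ is nonzero. For instance, take all
but the last equal to $1$, which leaves at most two values to be avoided by the
last. Finally, set
\begin{equation}\label{eq:c}
c_0=\theta,\qquad c_1=-(\theta+\sigma),\qquad\text{so that}\qquad
\sum_{y=0}^{t-1}c_y=0 .
\end{equation}

\subsection{The Data Cube}

Planes are indexed by binary vectors $\uz=(z_0,\ldots,z_{t-1})$. A plane is
\emph{even} or \emph{odd} according to the parity of its Hamming weight. We write
$\uz\oplus\ue_y$ for the result of flipping the $y$th component of $\uz$, and put
\[
\epsilon_y(\uz)=(-1)^{z_0+\cdots+z_{y-1}},\qquad \epsilon_0(\uz)=1 .
\]

Data is stored on the even planes only. Each even plane $\uz$ carries a
polynomial over $\F_Q$ of degree at most $k$,
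\[
M(X;\uz)=\sum_{j=0}^{k}M_j(\uz)X^j ,
\]
and node $i$ stores the $\alpha=2^{t-1}$ symbols
\[
A(i;\uz)=M(x_i;\uz),\qquad \uz\text{ even}.
\]
Each even plane therefore holds a codeword of an $[n,k+1]$ Reed-Solomon code.

\subsection{Parity-Check Equations}

The polynomials are tied together by one equation for each odd plane $\uz$:
\begin{equation}\label{eq:pc}
\sum_{y:\,z_y=0}\epsilon_y(\uz)\,M_y(\uz\oplus\ue_y)\ +
\sum_{y:\,z_y=1}\epsilon_y(\uz)\,c_y^{-1}M_{k-y}(\uz\oplus\ue_y)\ =\ 0 .
\end{equation}
The code consists of all arrays $\{A(i;\uz)\}$ that arise from polynomials
satisfying \eqref{eq:pc}. The node labels $x_i$ do not appear in \eqref{eq:pc}.
A new node is added simply by evaluating the same polynomials at one more nonzero
point of $\F_q$.

\subsection{The Coupling Operators}

Let $\cV$ be the space of $\F_Q$-valued functions on $\{0,1\}^t$. Let $\cV_0$ and
$\cV_1$ be the subspaces supported on the even and the odd planes respectively.
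For $0\leq y\leq t-1$, define linear operators $U_y,D_y$ on $\cV$ by
\[
(U_yw)(\uz)=
\begin{cases}\epsilon_y(\uz)\,w(\uz\oplus\ue_y),&z_y=1,\\0,&z_y=0,\end{cases}
\qquad
(D_yw)(\uz)=
\begin{cases}0,&z_y=1,\\ \epsilon_y(\uz)\,w(\uz\oplus\ue_y),&z_y=0.\end{cases}
\]
These are the Jordan-Wigner operators \cite{JW}. Each of them maps $\cV_0$ into
$\cV_1$ and $\cV_1$ into $\cV_0$. We abbreviate $PP'+P'P$ to $\{P,P'\}$.

\begin{lem}\label{lem:jw}
We have $U_y^2=D_y^2=0$ and $\{U_y,D_y\}=I$. If $y\neq y'$, $P\in\{U_y,D_y\}$ and
$P'\in\{U_{y'},D_{y'}\}$, then $PP'=-P'P$.
\end{lem}

\begin{proof}
The function $U_yw$ is supported on $z_y=1$ and depends only on the values of $w$
at $z_y=0$. Hence $U_y^2=0$, and similarly $D_y^2=0$. Since $\epsilon_y$ does not
depend on $z_y$, the operator $U_yD_y$ is the projection onto the planes with
$z_y=1$, and $D_yU_y$ is the projection onto those with $z_y=0$.

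Now let $y<y'$. The values $(PP'w)(\uz)$ and $(P'Pw)(\uz)$ both vanish unless
$(z_y,z_{y'})$ takes one particular value. In that case they equal
$w(\uz\oplus\ue_y\oplus\ue_{y'})$ multiplied respectively by
\[
\epsilon_y(\uz)\epsilon_{y'}(\uz\oplus\ue_y)=-\epsilon_y(\uz)\epsilon_{y'}(\uz)
\quad\text{and}\quad
\epsilon_{y'}(\uz)\epsilon_y(\uz\oplus\ue_{y'})=\epsilon_y(\uz)\epsilon_{y'}(\uz).
\qedhere
\]
\end{proof}

As $y$ runs from $0$ to $t-1$, the indices $y$ and $k-y$ cover $\{0,\ldots,k\}$
exactly once. We may thus define $\Delta_0,\ldots,\Delta_k$, and an operator
$\Gamma(x)$ for each $x\in\F_Q$, by
\[
\Delta_y=D_y,\qquad\Delta_{k-y}=c_y^{-1}U_y,\qquad
\Gamma(x)=\sum_{y=0}^{t-1}\left(x^yU_y+c_yx^{k-y}D_y\right).
\]
Regard each $M_j$ as an element of $\cV_0$, and set $M(X)=\sum_jM_jX^j$. Node $i$
then stores the vector $M(x_i)\in\cV_0$, and the equations \eqref{eq:pc} become
\begin{equation}\label{eq:pcop}
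\sum_{j=0}^{k}\Delta_jM_j=0 .
\end{equation}

\begin{lem}\label{lem:id}
For all $x\in\F_Q$, all $0\leq j\leq k$ and all $p_0,\ldots,p_k\in\F_Q$,
\begin{align}
\Gamma(x)^2&=0,\label{eq:nil}\\
\{\Delta_j,\Gamma(x)\}&=x^jI,\label{eq:hom}\\
\Big(\sum_{j=0}^kp_j\Delta_j\Big)^2&=\phi(p)I,\qquad\text{where }
\phi(p)=\sum_{y=0}^{t-1}c_y^{-1}p_yp_{k-y}.\label{eq:sq}
\end{align}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:jw}, for any scalars $a_y,b_y$,
\[
\Big(\sum_y(a_yU_y+b_yD_y)\Big)^2=\Big(\sum_ya_yb_y\Big)I .
\]
This gives \eqref{eq:sq}. It also gives $\Gamma(x)^2=x^k(\sum_yc_y)I$, which is
zero by \eqref{eq:c}. The same lemma yields $\{D_y,\Gamma(x)\}=x^yI$ and
$\{U_y,\Gamma(x)\}=c_yx^{k-y}I$, and these are \eqref{eq:hom}.
\end{proof}

\subsection{Relation to Earlier Constructions}

The picture of scalar MDS layers coupled across the planes of a cube comes from
\cite{SVK}. There, when $s=2$, each component of $\uz$ serves two \emph{nodes},
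and so the cube must grow with $n$. The codes of \cite{EM,DW,DLW} attach the
indexing to the coefficients of the message instead, which removes the dependence
on $n$. Their repair rests on an identity of the form \eqref{eq:hom} between
multiplication and contraction, and we have borrowed this idea. In an exterior
algebra, however, every coefficient occupies a binary component of its own.

In the present code, each component of $\uz$ serves two \emph{coefficients},
$M_y$ and $M_{k-y}$. The operators used for coding and those used for repair come
from the same family $\{U_y,D_y\}$, and this halves the exponent. The cost is
that \eqref{eq:nil} is no longer automatic. The nodes must lie on a quadric,
which is what \eqref{eq:c} arranges.

\section{Verifying the Repair Property}\label{sec:repair}

Suppose that node $f$ has failed, and write $x=x_f$. Consider the polynomial
\[
W(X)=\Gamma(x)M(X)=\sum_{j=0}^kW_jX^j,\qquad W_j=\Gamma(x)M_j\in\cV_1 .
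\]
Helper $h$ can compute $W(x_h)=\Gamma(x)M(x_h)$ from its own contents. It
transmits the values of this vector on the odd planes having $z_0=1$. There are
$2^{t-2}=\beta$ such planes. The replacement node then carries out three steps.

\emph{Step 1: Interpolation.} On each of these $\beta$ planes, $W(X)$ is a scalar
polynomial of degree at most $k$, and its values at $d=k+1$ distinct points have
been received. Hence $W_j(\uz)$ is obtained for all $j$ and all odd $\uz$ with
$z_0=1$.

\emph{Step 2: The remaining planes.} By \eqref{eq:nil}, $\Gamma(x)W_j=0$. On an
even plane $\uz$ with $z_0=1$, this equation reads
\[
W_j(\uz\oplus\ue_0)\ +
\sum_{y\geq1:\,z_y=1}\epsilon_y(\uz)\,x^y\,W_j(\uz\oplus\ue_y)\ +
\sum_{y\geq1:\,z_y=0}\epsilon_y(\uz)\,c_yx^{k-y}\,W_j(\uz\oplus\ue_y)\ =\ 0 .
\]
Every term in the two sums is known from Step~1. As $\uz$ varies,
$\uz\oplus\ue_0$ runs through all the odd planes with first component $0$. The
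vectors $W_j$ are therefore known in full.

\emph{Step 3: Recovery.} Applying \eqref{eq:hom} and then \eqref{eq:pcop},
\begin{equation}\label{eq:repair}
M(x)=\sum_{j=0}^k\{\Delta_j,\Gamma(x)\}M_j
=\sum_{j=0}^k\Delta_jW_j+\Gamma(x)\sum_{j=0}^k\Delta_jM_j
=\sum_{j=0}^k\Delta_jW_j .
\end{equation}
The left side is the lost vector, and the right side is known.

No restriction was placed on the choice of the $k+1$ helpers, and all of them
apply the same linear map. A helper performs $O(k\alpha)$ field operations, and
the replacement node performs $O(k^2\alpha)$.

\section{Data Collection}\label{sec:collect}

\subsection{Reduction to a Single Scalar}

Fix a set $K$ of $k$ nodes, and arbitrary vectors $A_i\in\cV_0$ for $i\in K$. We
will show that exactly one polynomial $M$ of degree at most $k$ satisfies both
\eqref{eq:pcop} and $M(x_i)=A_i$ for all $i\in K$. It then follows that the code
has dimension $k\alpha$ and that any $k$ nodes determine the codeword.

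Let $R(X)=\sum_{j<k}R_jX^j$ be the polynomial of degree less than $k$ that
interpolates the $A_i$, and let
\[
p(X)=\prod_{i\in K}(X-x_i)=\sum_{j=0}^kp_jX^j .
\]
The polynomials of degree at most $k$ that take the prescribed values are
precisely $M(X)=R(X)+p(X)C$, with $C\in\cV_0$. Writing
$\Delta_p=\sum_jp_j\Delta_j$, condition \eqref{eq:pcop} becomes
\[
\Delta_pC=-\sum_{j<k}\Delta_jR_j ,
\]
whose right side lies in $\cV_1$. If $\phi(p)\neq0$, then by \eqref{eq:sq},
$\Delta_p$ is a bijection from $\cV_0$ to $\cV_1$ with inverse
$\phi(p)^{-1}\Delta_p$. The unique solution is then
\begin{equation}\label{eq:decode}
C=-\phi(p)^{-1}\Delta_p\sum_{j<k}\Delta_jR_j .
\end{equation}

\subsection{The Scalar Is Nonzero}

All the $p_j$ belong to $\F_q$, and hence so do
\[
u=p_0p_k,\qquad v=p_1p_{k-1},\qquad w=\sum_{y=2}^{t-1}c_y^{-1}p_yp_{k-y}.
\]
Moreover $u\neq0$, since $p_k=1$ and $p_0=\pm\prod_{i\in K}x_i$. By \eqref{eq:c},
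$\phi(p)=u/\theta-v/(\theta+\sigma)+w$, so that
\[
\theta(\theta+\sigma)\,\phi(p)=w\,\theta^2+(u-v+w\sigma)\,\theta+u\sigma .
\]
The right side is an $\F_q$-linear combination of $1,\theta,\theta^2$ in which
the coefficient $u\sigma$ of $1$ is nonzero. Thus $\phi(p)\neq0$ for every $K$.
Together with Section~\ref{sec:repair}, this proves Theorem~\ref{thm:main}.

\subsection{Systematic Encoding}

The vectors $A_i$ above were arbitrary. One may therefore place the message on
any $k$ nodes, compute $M$ by \eqref{eq:decode}, and evaluate it at the other
labels. Apart from Reed-Solomon interpolation and evaluation on each plane, this
takes $O(k\alpha)$ field operations.

\subsection{An Example for $t=3$}

Here $k=5$, $d=6$, $\alpha=4$ and $\beta=2$. Take $q$ even, so that signs may be
ignored, and let $(c_0,c_1,c_2)=(\theta,\theta+1,1)$. Denote the polynomials on
the planes $000,110,101,011$ by $a,b,g,h$ respectively. Each has degree at most
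$5$, and the four equations \eqref{eq:pc} are
\begin{align*}
c_0^{-1}a_5+b_1+g_2&=0,& b_0+c_1^{-1}a_4+h_2&=0,\\
g_0+h_1+a_3&=0,& c_0^{-1}h_5+c_1^{-1}g_4+b_3&=0 .
\end{align*}
This leaves $24-4=20=k\alpha$ free symbols. To repair the node with label $x$,
the six helpers send their evaluations of
\[
W(X;100)=a+c_1x^4b+x^3g,\qquad W(X;111)=h+xg+x^2b .
\]
Step~2 supplies, for instance,
\[
W(X;010)=x\,W(X;100)+x^3\,W(X;111)=xa+c_0x^5b+x^3h .
\]
On the plane $110$, the right side of \eqref{eq:repair} is
\begin{align*}
&c_0^{-1}W_5(010)+c_1^{-1}W_4(100)+W_2(111)\\
&\qquad=x^5b_5+x^4b_4+x^3(c_0^{-1}h_5+c_1^{-1}g_4)+x^2b_2
+x(c_0^{-1}a_5+g_2)+(c_1^{-1}a_4+h_2),
\end{align*}
which equals $b(x)$ by the parity-check equations. The other three symbols are
recovered in the same way.

\subsection{Comparison with Earlier Codes}

Table~\ref{tab:cmp} lists sub-packetization levels for several parameter sets.
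The new code has strictly smaller $\alpha$ than \eqref{eq:prior} whenever
$k\geq4$ and $n>3\lfloor k/2\rfloor$. The codes of \cite{LWHY} have the advantage
of a field size that is linear in $n$. The present code matches this only after
$\alpha$ is tripled.

\begin{table}[ht]
\caption{Sub-packetization levels of $(n,k,d=k+1)$ MSR codes, with
$m=\lfloor k/2\rfloor$.}
\label{tab:cmp}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|}
\hline
$(n,k)$ & \cite{RKV,VBK}: $2^{\lceil n/2\rceil}$
& \cite{WLHY,LWHY}: $2^{\lceil n/3\rceil}$
& \cite{DW}: $\binom{2m}{m}$ & This paper: $2^m$\\
\hline\hline
$(10,5)$ & 32 & 16 & 6 & 4\\
$(14,7)$ & 128 & 32 & 20 & 8\\
$(14,10)$ & 128 & 32 & 252 & 32\\
$(18,9)$ & 512 & 64 & 70 & 16\\
$(24,12)$ & 4096 & 256 & 924 & 64\\
$(30,13)$ & 32768 & 1024 & 924 & 64\\
\hline
\end{tabular}
\end{table}

\section{A Coordinate-Free Description of the Code}\label{sec:generic}

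The polynomials and the cube are not essential. The construction needs only the
following three ingredients.
\begin{enumerate}
\item \emph{A quadratic space.} This is a space $E$ of dimension $k+1$ with a
quadratic form $\psi$ whose polar form
$\langle v,v'\rangle=\psi(v+v')-\psi(v)-\psi(v')$ is nondegenerate.
\item \emph{A graded Clifford module.} This is a pair of spaces $\cV_0,\cV_1$,
each of dimension $\alpha$, with operators $\gamma(v)$ on $\cV_0\oplus\cV_1$. The
operators depend linearly on $v\in E$, map each of $\cV_0,\cV_1$ into the other,
and satisfy $\gamma(v)^2=\psi(v)I$.
\item \emph{Node vectors.} These are $v_1,\ldots,v_n\in E$ with $\psi(v_i)=0$,
any $k+1$ of which form a basis. It is also required that $\psi(u)\neq0$ for
every nonzero $u$ that is orthogonal to $k$ of them.
\end{enumerate}
Let $(e_j)$ and $(e_j^*)$ be dual bases of $E$ with respect to the polar form. A
file is a linear map $M:E\to\cV_0$ satisfying
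\begin{equation}\label{eq:trace}
\sum_j\gamma(e_j^*)M(e_j)=0 ,
\end{equation}
and node $i$ stores $M(v_i)$. Condition \eqref{eq:trace} does not depend on the
choice of basis. It is the gamma-trace condition on vector-spinors familiar from
\cite{RS}.

\begin{prop}
These data define an $(n,k,k+1)$ MSR code with sub-packetization level $\alpha$.
\end{prop}

\begin{proof}
Since \eqref{eq:trace} consists of $\alpha$ scalar equations, the files form a
space of dimension at least $k\alpha$. A file that vanishes on $k$ nodes has the
form $M(v)=\langle u,v\rangle C$, where $u\neq0$ is orthogonal to these nodes.
Then \eqref{eq:trace} gives $\gamma(u)C=0$, and $\psi(u)\neq0$ forces $C=0$. So
the dimension is exactly $k\alpha$, and any $k$ nodes determine the file.

For the repair of node $f$, take the $e_j$ to be the vectors of the helpers. As
$\{\gamma(v),\gamma(v')\}=\langle v,v'\rangle I$, the computation in
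\eqref{eq:repair} gives
\[
M(v_f)=\sum_j\gamma(e_j^*)\,\gamma(v_f)M(e_j).
\]
Helper $j$ therefore needs to convey only $\gamma(v_f)M(e_j)$. Let $r_0,r_1$ be
the ranks of $\gamma(v_f)$ on $\cV_0,\cV_1$. From $\gamma(v_f)^2=0$ we get
$r_0+r_1\leq\alpha$. Choose $u\neq0$ orthogonal to $k$ nodes that include $f$.
Then $\gamma(u)$ is invertible, exchanges $\cV_0$ and $\cV_1$, and anticommutes
with $\gamma(v_f)$. Hence $r_0=r_1\leq\alpha/2$.
\end{proof}

The code of Section~\ref{sec:code} is the case
\[
\psi\Big(\sum_jX_je_j\Big)=\sum_{y=0}^{t-1}c_yX_yX_{k-y},\qquad
\gamma(e_y)=U_y,\quad\gamma(e_{k-y})=c_yD_y,\qquad v_i=\sum_jx_i^je_j .
\]
Here $\cV_0$ and $\cV_1$ are the two half-spinor spaces of a split quadratic form
in $2t$ variables \cite{Che}.

\section{A Lower Bound for Codes with Small Overlap}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. The first subsection is the known reduction
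of \cite{TWB} to a family of subspaces, included for completeness. The second
refines the dimension count of \cite{AG} by keeping track of intersections.

\subsection{The Repair Subspaces at One Node}

Label the $k+2$ chosen nodes $1,\ldots,k,h,h'$, where $h$ has overlap $\nu$.
Write node contents as column vectors $A_i\in\F_Q^\alpha$ and functionals as row
vectors. By the MDS property,
\[
A_h=\sum_{i=1}^kE_iA_i,\qquad A_{h'}=\sum_{i=1}^kE_i'A_i ,
\]
with all the $E_i$ and $E_i'$ invertible. Let $H_j$ and $H_j'$ be the spaces of
functionals sent by $h$ and $h'$ for the repair of node $j$. Each has dimension
at most $\beta=\alpha/2$.

\begin{lem}\label{lem:family}
The spaces $H_1,\ldots,H_{k-1}$ have dimension $\alpha/2$. There are invertible
matrices $\Phi_1,\ldots,\Phi_{k-1}$ such that, for $1\leq i,j\leq k-1$,
\[
H_i\Phi_j=H_i\quad(i\neq j),\qquad H_j\oplus H_j\Phi_j=\F_Q^\alpha .
\]
\end{lem}

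\begin{proof}
The repair of node $j\leq k$ is an identity
$A_j=PA_h+P'A_{h'}+\sum_{i\neq j}P_iA_i$. In it, the rows of $P$ lie in $H_j$,
the rows of $P'$ lie in $H_j'$, and each $P_i$ has rank at most $\beta$.
Comparing the coefficients of $A_1,\ldots,A_k$ gives
\[
PE_j+P'E_j'=I,\qquad PE_i+P'E_i'=-P_i\quad(i\neq j).
\]
The first equation shows that $H_j$ and $H_j'$ have dimension exactly $\beta$ and
that $H_jE_j\oplus H_j'E_j'=\F_Q^\alpha$. It also shows that $[P\ P']$ has rank
$\alpha$, so that its row space is all of $H_j\times H_j'$. The second equation
then says that $H_jE_i+H_j'E_i'$ has dimension at most $\beta$, which means that
$H_jE_i=H_j'E_i'$.

With $T_i=E_i(E_i')^{-1}$, we thus have $H_jT_i=H_j'$ for $i\neq j$, and
$H_jT_j\cap H_j'=0$. The matrices $\Phi_j=T_jT_k^{-1}$ have the stated
properties.
\end{proof}

For $J\subseteq\{1,\ldots,k-1\}$, let $H_J=\bigcap_{j\in J}H_j$, with
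$H_\emptyset=\F_Q^\alpha$. If $j\notin J$, then $H_J$ is invariant under
$\Phi_j$, and so it contains the direct sum
$H_{J\cup\{j\}}\oplus H_{J\cup\{j\}}\Phi_j$. Combining this with the definition
of overlap,
\begin{equation}\label{eq:HJ}
\dim H_J\leq\alpha\,2^{-|J|},\qquad H_J=0\ \text{ if }|J|>\nu .
\end{equation}

\subsection{Counting the Matrices That Preserve Them}

For a subspace $L\subseteq\F_Q^\alpha$ and $0\leq j\leq k-1$, let $\cX_j(L)$ be
the space of $\alpha\times\alpha$ matrices $Y$ whose rows lie in $L$ and which
satisfy $H_iY\subseteq H_i$ for all $i\leq j$. Denote its dimension by
$\chi_j(L)$.

For $j\geq1$, both $\cX_j(L)$ and $\Phi_j^{-1}\cX_j(L)$ are subspaces of
$\cX_{j-1}(L)$ of dimension $\chi_j(L)$. A matrix $Y$ in their intersection maps
both $H_j$ and $H_j\Phi_j$ into $H_j$. All of its rows then lie in $H_j$, and so
$Y\in\cX_{j-1}(L\cap H_j)$. It follows that
\begin{equation}\label{eq:rec}
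2\chi_j(L)\ \leq\ \chi_{j-1}(L)+\chi_{j-1}(L\cap H_j).
\end{equation}
The identity matrix belongs to $\cX_{k-1}(\F_Q^\alpha)$, and
$\chi_0(L)=\alpha\dim L$. Iterating \eqref{eq:rec} and applying \eqref{eq:HJ},
\[
2^{k-1}\ \leq\ 2^{k-1}\chi_{k-1}(\F_Q^\alpha)\ \leq\
\alpha\sum_{J}\dim H_J\ \leq\ \alpha^2\sum_{i=0}^{\nu}\binom{k-1}{i}2^{-i}.
\]
This is \eqref{eq:lower}. The last sum is $2^{o(k)}$ when $\nu=o(k)$. It never
exceeds $(3/2)^{k-1}$, which recovers the bound of \cite{AG}.

Now suppose that $\nu=1$. Then $H_1\oplus H_2=\F_Q^\alpha$, so
$\chi_2(\F_Q^\alpha)=\alpha^2/2$. For $j\geq3$, a matrix in $\cX_{j-1}(H_j)$ maps
$H_1$ into $H_1\cap H_j=0$ and $H_2$ into $H_2\cap H_j=0$, and hence is zero. By
\eqref{eq:rec}, $\chi_j(\F_Q^\alpha)$ is at least halved at each of the steps
$j=3,\ldots,k-1$. We conclude that $1\leq 2^{-(k-3)}\alpha^2/2$, that is,
$\alpha\geq2^{k/2-1}$.

One consequence holds with no assumption on the overlap. If $\alpha=2$, then
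\eqref{eq:HJ} makes $H_1,\ldots,H_{k-1}$ intersect pairwise in $0$. The argument
just given then applies and forces $k\leq4$. Since $\alpha$ is even, the value
$\alpha=4$ in the example of Section~\ref{sec:collect} is the least possible for
a linear $(n,5,6)$ MSR code, for every $n\geq7$.

\subsection{The Overlap of the Spinor Code}

Return to the basic code, with $k=2t-1$. The functionals sent for the repair of
the node with label $x$ vanish on $\cV_0\cap\ker\Gamma(x)$. By
Lemma~\ref{lem:jw},
\[
\{\Gamma(x),\Gamma(x')\}=\lambda I,\qquad
\lambda=\sum_{y=0}^{t-1}c_y\left(x^y(x')^{k-y}+x^{k-y}(x')^y\right).
\]
If $\lambda\neq0$, then every $A\in\cV_0$ can be written as
\[
A=\lambda^{-1}\Gamma(x)\Gamma(x')A+\lambda^{-1}\Gamma(x')\Gamma(x)A .
\]
By \eqref{eq:nil}, the first term lies in $\cV_0\cap\ker\Gamma(x)$ and the second
in $\cV_0\cap\ker\Gamma(x')$. So no nonzero functional is sent for both nodes.

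For $x,x'\in\F_q$, \eqref{eq:c} shows that $\lambda\in\F_q+\F_q\theta$, and the
coefficient of $\theta$ is
\[
x^k+(x')^k-x(x')^{k-1}-x^{k-1}x'=(x-x')\left(x^{2t-2}-(x')^{2t-2}\right).
\]
It is therefore enough to choose labels whose $(2t-2)$th powers are distinct.
There are at least $(q-1)/(2t-2)$ such labels. In terms of the parameters of
Theorem~\ref{thm:main}, we have $2t-2\leq k$ for both odd and even $k$, and at
most $n+1$ labels are needed. Hence $q>k(n+1)$ suffices. Shortening does not
change the maps applied by the helpers, and the proof of
Theorem~\ref{thm:lower} is complete.

\end{document}
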